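# Tight Bounds for Entropy Estimation in the Sliding Window Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to a constant factor, the space needed to estimate the Shannon entropy of the last $n$ items of a stream with additive error $\varepsilon$. For all $n^{-1/2}\le\varepsilon\le1/2$ it is $\Theta(\varepsilon^{-1}\log n+\varepsilon^{-2})$ bits. Earlier sliding window algorithms use $\varepsilon^{-2}\operatorname{polylog}n$ bits. In particular, a constant number of machine words suffices for any constant accuracy. When the window length is revealed only at query time, we prove the tight bound $\Theta(\varepsilon^{-1}\log^2n+\varepsilon^{-2}\log n)$ for $\varepsilon\ge n^{-0.49}$. The algorithms need no random oracle. They rest on an entropy analogue of the Strong Estimator that Feng, Swartworth and Woodruff introduced for frequency moments.

## 1 Introduction

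A network operator who wants to notice a port scan or a denial-of-service attack can watch the entropy of the addresses in recent traffic, since such events make the traffic unusually dispersed or unusually concentrated [LSOXZ06]. The traffic is too large to store, and old packets should stop counting. The sliding window model [DGIM02] captures both constraints.

Several basic problems in this model are now well understood. Matching or nearly matching space bounds are known for counting [DGIM02], for distinct elements [BGLWZ18], and for heavy hitters and the moments $F_p$ with $1<p\le2$ [FSW25].

Entropy has been an exception. Sliding window algorithms for it go back to Chakrabarti, Cormode and McGregor [CCM07], but they exceed the known lower bound by several factors of $\log n$. We close this gap up to a constant factor. Entropy turns out to be cheaper than each of the problems above, all of which need $\Omega(\log^2n)$ bits even at constant accuracy.

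### 1.1 Our models

**Fixed windows.** The stream $u_1,u_2,\ldots$ consists of items from $[U]$, where $U\le\operatorname{poly}(n)$, and does not depend on the algorithm's coins. A query at time $t\ge n$ concerns the window $W=(t-n,t]$. Each query must be answered correctly with probability at least $2/3$.

**Windows chosen at query time.** Here the query also specifies a length $w\le n$, and $W=(t-w,t]$.

**Entropy estimation.** If item $u$ occurs $f_u^W$ times in $W$, then
$$H(W)=\sum_u\frac{f_u^W}{|W|}\ln\frac{|W|}{f_u^W}.$$
An answer is correct if it is within $\varepsilon$ of $H(W)$. Our space bounds hold on every execution and include all stored random bits. We do not optimize running time.

### 1.2 Prior Work

[CCM07] estimate entropy by sampling positions and counting later occurrences of the sampled items, and they extend this method to sliding windows. The samplers of [BOZ12] make the space bound hold in the worst case. One sample takes $O(\log n)$ bits and gives an estimate of range $O(\log n)$, so this approach achieves additive error $\varepsilon$ with $O(\varepsilon^{-2}\log^3n)$ bits. The Gap-Hamming reduction of [CCM07] gives an $\Omega(\varepsilon^{-2})$ lower bound for additive error.

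[HNO08] recover entropy from moments $F_p$ with $p$ close to 1. [WZ21] combine this with their difference estimators and obtain $\tilde O(\varepsilon^{-2})\operatorname{polylog}n$ bits on sliding windows.

[CC13] give a linear sketch for entropy based on skewed stable variables. [JW19] round its counters and reach $O(\varepsilon^{-2}(\log\log n+\log\frac1\varepsilon)+\log n)$ bits for an entire insertion-only stream, assuming a random oracle. One can handle windows by starting such a sketch every $\Theta(\varepsilon n/\log n)$ steps, but this requires $\Theta(\varepsilon^{-1}\log n)$ live copies. More recent work studies other questions, such as the number of state changes [JWZ24] and moment estimation on windows with learned advice [NPWWZ26].

Our starting point is [FSW25], which does not treat entropy. Its key idea is that a sketch need not be accurate relative to each sub-interval. It suffices to bound the error on all sub-intervals at once, at the scale of an enclosing interval, and this can be done without a union bound over time. They call such a sketch a *Strong Estimator*, extending the weak tracking of [BDN17]. They also save space by rounding sketches as they are merged. We adapt both ideas.

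### 1.3 Our Results

| Additive entropy estimation | Previous bounds | New bound |
|---|---|---|
| Fixed windows | $O(\varepsilon^{-2}\log^3n)$ and $\Omega(\varepsilon^{-2})$ | $\Theta(\varepsilon^{-1}\log n+\varepsilon^{-2})$ |
| Windows chosen at query time | $\varepsilon^{-2}\operatorname{polylog}n$ and $\Omega(\varepsilon^{-2})$ | $\Theta(\varepsilon^{-1}\log^2n+\varepsilon^{-2}\log n)$ |

**Upper bounds.**

**Theorem 1.1.** *For $0<\varepsilon\le1/2$, entropy on fixed windows can be estimated with additive error $\varepsilon$ using*
$$O(\varepsilon^{-1}\log n+\varepsilon^{-2})$$
*bits. With $O(\varepsilon^{-1}\log n+\varepsilon^{-2}\log\frac1\varepsilon)$ bits, the answers on any given $n$ consecutive windows are simultaneously correct with probability at least $2/3$.*

**Theorem 1.2.** *For windows chosen at query time, $O(\varepsilon^{-1}\log^2n+\varepsilon^{-2}\log n)$ bits suffice.*

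For $\varepsilon\le1/\log n$, Theorem 1.1 gives $O(\varepsilon^{-2})$ bits. To our knowledge this is new even for an entire stream of known length, and even with a random oracle. The theorems also give relative error $O(\varepsilon)$ whenever $H(W)=\Omega(1)$. We do not address relative error for entropy tending to zero.

**Lower bounds.**

**Theorem 1.3.** *Let $U\ge2n$ and $\varepsilon\le1/2$. For $\varepsilon\ge n^{-1/2}$, fixed windows require $\Omega(\varepsilon^{-1}\log n+\varepsilon^{-2})$ bits. For $\varepsilon\ge n^{-0.49}$, windows chosen at query time require $\Omega(\varepsilon^{-1}\log^2n+\varepsilon^{-2}\log n)$ bits. Both bounds hold even with a random oracle.*

### 1.4 Notation

For an interval $J$ of stream positions, let $T(J)=|J|\,H(J)$ be its *total entropy*, with $T(\emptyset)=0$. We write $i=\sqrt{-1}$ and $\chi(y)=e^{2\pi iy}$. For a random variable $X$, we write $\|X\|=(\mathbb E|X|^{3/2})^{2/3}$.

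An *epoch* is a stream of at most $m$ updates, where $m$ is a power of two and $4\le m\le\operatorname{poly}(n)$. Its *$\gamma$-blocks* are the intervals $(k\gamma m,(k+1)\gamma m]$. To *round randomly* to a grid means to choose one of the two neighboring grid points so that the expectation is preserved.

### 1.5 Technical Overview

**A Strong Estimator for entropy.** Give each item a skewed stable weight and add up the weights along the stream. We show that this one sum estimates $T(J)$ on all sub-intervals $J$ of an interval $B$ with error $O(|B|)$. The scale of the error matters here: $T(B)$ can be as large as $|B|\ln|B|$, so an error proportional to $T(B)$ would be useless. Since total entropy is monotone, its history can be stored as a staircase in unary. This accounts for the term $\varepsilon^{-1}\log n$.

**Constantly many bits per counter.** For accuracy $\varepsilon$ we use about $\varepsilon^{-2}$ such sums and read the entropy from the phase of their empirical characteristic function. Rounding each sum separately would cost $\log\log n$ bits per sum. However, on a short block all the sums in a small group are nearly equal, apart from perhaps one outlier. Six counters therefore describe the whole group. We apply this compression on a hierarchy of block lengths, so that long counters are shared by large groups.

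**Combining resolutions.** We keep a coarse history for all the sums, and finer histories for nested random subsets of them. This resembles difference estimators [WZ21] and multilevel Monte Carlo [Gil08]. Because the histories are compressed, both the space and the error decrease geometrically across levels, so no factor of $\log\frac1\varepsilon$ is lost.

**Lower bounds.** Replacing a run of $\Theta(\varepsilon n/\log n)$ equal items by distinct items changes the entropy by $\Theta(\varepsilon)$. A window can therefore hold $\Omega(\varepsilon^{-1}\log n)$ bits, each of which can be read as its run expires.

## 2 Preliminary Results

Proofs omitted from the main text are in the appendix. We begin with the fact that total entropy is almost additive.

**Lemma 2.1.** *Let $A,B$ be adjacent intervals and $N=|A|+|B|$. Then*
$$0\le T(A\cup B)-T(A)-T(B)\le\min\{N,\ |A|\ln(eN/|A|)\}.$$
*In particular, within an epoch, extending an interval by one position increases $T$ by an amount in $[0,\ln(em)]$.*

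*Proof.* Choose a uniform position in $A\cup B$. The middle expression is $N$ times the mutual information between its item and its side. This information is at most the binary entropy of $|A|/N$. ∎

**Definition 2.2 (Landau distribution).** A Landau variable $Z$ is the maximally skewed 1-stable variable with
$$\mathbb Ee^{ixZ}=\exp\big(-\tfrac\pi2|x|-ix\ln|x|\big).$$
By [CMS76], it can be generated from independent uniform $\omega\in(0,\pi)$ and $\upsilon\in(0,1)$ as
$$Z=-\omega\cot\omega+\ln\frac{\omega}{\sin\omega}-\ln\ln\frac1\upsilon .$$

**Lemma 2.3.** *There is a constant $C_0$ such that $\Pr[|Z|>R]\le C_0/R$ for all $R>0$. For $R\ge1$, we have $\mathbb E[Z\mathbf 1_{|Z|\le R}]=\ln R+O(1)$.*

**Lemma 2.4 ([vBE65]).** *If $\Delta_1,\ldots,\Delta_N$ are real martingale differences with $\|\Delta_k\|\le\nu$, then $\|\sum_k\Delta_k\|\le(2N)^{2/3}\nu$.*

We analyze the algorithms with exact Landau variables. Appendix A.1 shows that $O(\log n)$ bits of precision suffice.

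**From epochs to windows.** Start a new epoch every $n$ steps and keep it for $2n$ steps, taking $2n\le m<4n$. Two epochs are live at a time, and the current window lies inside one of them. An error of $\varepsilon m$ in $T(W)$ is an error of at most $4\varepsilon$ in $H(W)$. Any $n$ consecutive windows are served by at most two epochs. It thus suffices to estimate $T$ on intervals of a single epoch.

## 3 Warmup: Constant additive error

### 3.1 A Strong Estimator for entropy

**Definition 3.1.** An estimator $\widehat T$ is an *$(x,\delta)$ Strong Estimator* on an interval $B$ if, with probability at least $1-\delta$,
$$|\widehat T(J)-T(J)|\le x|B|\qquad\text{for all intervals }J\subseteq B.$$

**Construction 3.2.** A *row* is a family $(Z_u)_{u\in[U]}$ of pairwise independent Landau variables. Its estimate is $Y(J)=\sum_{t\in J}Z_{u_t}$.

Up to sign, this is one coordinate of the sketch of [CC13]. What we need is the following uniform guarantee.

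**Lemma 3.3.** *There is a constant $C_1\ge1$ such that, for every interval $B$ and every $x>0$, a row is an $(x,C_1/x)$ Strong Estimator on $B$.*

### 3.2 Storing the history

**Construction 3.4 (Staircase).** Let $\gamma\le\alpha\le1$ be powers of two with $\gamma m\ge1$, and let $\delta\le1/2$. Take $R$ independent rows, where $R$ is the least odd integer with $R\ge\log_2\frac1{\gamma\delta}$. On each $\gamma$-block $(b,b+\gamma m]$, do the following.

1. Maintain the median over the rows of $Y((b,t])$. Let $P(t)$ be its running maximum, clipped to $[0,\gamma m\ln m]$.
2. Record $\lfloor P(t)/(\alpha m)\rfloor$ at $t=b$ and after every $\lceil\alpha m/\ln m\rceil$ further updates. Store the successive differences in unary.

Let $\widehat P(t)$ be $\alpha m$ times the block's last record at or before $t$. The estimate for an interval $(a,t]$ inside the block is $\widehat P(t)-\widehat P(a)$.

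**Lemma 3.5.** *The $(\gamma,\alpha)$ staircase uses $O(\alpha^{-1}\log n+\gamma^{-1}+\log\frac1{\gamma\delta}\log n)$ bits. There is an absolute constant $C_2\ge1$ such that, with probability at least $1-\delta$, it estimates $T(J)$ within $C_2\alpha m$ for every interval $J$ contained in a $\gamma$-block.*

*Proof.* Apply Lemma 3.3 with $x=16C_1$. On a given block, a majority of the rows fail with probability at most $2^R16^{-R/2}\le\gamma\delta$. So with probability at least $1-\delta$, the median is within $16C_1\gamma m$ of $T((b,t])$ at every time in every block.

The function $T((b,t])$ is nondecreasing and lies in the clipping range. Because the error bound holds at all times, it passes to $P(t)$. Rounding adds error at most $\alpha m$. Moving back to the last record adds at most $(\alpha m/\ln m)\ln(em)\le2\alpha m$. Finally, Lemma 2.1 gives
$$T((a,t])=T((b,t])-T((b,a])\pm\gamma m.$$

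A block's records form a nondecreasing integer sequence whose length and maximum are at most $1+\gamma\alpha^{-1}\ln m$. They take $O(1+\gamma\alpha^{-1}\log n)$ bits, and there are $1/\gamma$ blocks. Each row needs $O(\log n)$ bits for its seed and current sum. ∎

Taking $\gamma=\alpha=1$ and $\delta=1/10$ gives our first result.

**Theorem 3.6.** *With $O(\log n)$ bits, one can estimate entropy within an additive constant on any given $n$ consecutive windows simultaneously, with probability at least $2/3$.*

## 4 Obtaining the optimal $\varepsilon$ dependence

### 4.1 Entropy as a phase

Put $M=C_2m$ and normalize the sums by
$$y(J)=\frac{Y(J)}{2\pi M},\qquad\theta(J)=\frac{T(J)}{2\pi M}.$$
Lemma 3.3 implies that whenever $|J|\le\gamma m$,
$$\Pr\big[|y(J)-\theta(J)|>x\gamma\big]\le C_1/x.\tag{1}$$

If the weights were fully independent, Definition 2.2 would give $\mathbb E\chi(y(J))=\psi(J)$, where
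$$\psi(J)=\exp\Big(-\frac{\pi|J|}{2M}+i\phi(J)\Big),\qquad\phi(J)=\frac{T(J)+|J|\ln(M/|J|)}{M}.\tag{2}$$
Limited independence is enough. Statements of this kind appear in [KNW10, GKM15], and we prove the version we use.

**Lemma 4.1.** *If the weights of a row are $2r$-wise independent, then $|\mathbb E\chi(y(J))-\psi(J)|=O(e^{-r/3})$.*

Fix $r=\Theta(\log\frac1\varepsilon)$ so that this error is $O(\varepsilon)$. Each such row has a seed of $O(r\log n)$ bits. We choose the seeds pairwise independently, so $O(r\log n)$ bits describe $\operatorname{poly}(n)$ pairwise independent rows $y_1,y_2,\ldots$. These rows are independent of those used in staircases.

### 4.2 Compression and rounding

**Procedure 4.2 (Compressing a group).** Given $v\in\mathbb R^g$ with $g\ge4$, let
$$\mu=\operatorname{median}(v_1,v_2,v_3),\qquad A=\sum_l(v_l-\mu),\qquad A'=\sum_ll\,(v_l-\mu).$$
Let $l^*$ be the first index in $[g]$ minimizing $|A'-lA|$. Choose $\lambda\in[g]$ uniformly, and put
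$$\hat v=\mu\mathbf 1+A\,\mathbf e_{l^*},\qquad\mathcal C(v)=\hat v+g\,(v_\lambda-\hat v_\lambda)\,\mathbf e_\lambda .$$

The sums $A,A'$ are the usual test for locating a single nonzero coordinate, and the sampled coordinate removes the bias. Given $\lambda$, the vector $\mathcal C(v)$ is determined by six linear forms. These are $v_1$ and the five *difference forms*
$$v_2-v_1,\quad v_3-v_1,\quad v_\lambda-v_1,\quad\sum_l(v_l-v_1),\quad\sum_ll\,(v_l-v_1).$$

**Lemma 4.3.** *We have $\mathbb E_\lambda\mathcal C(v)=v$, and $\mathcal C(v+c\mathbf 1)=\mathcal C(v)+c\mathbf 1$ for every real $c$. If all but at most one coordinate of $v$ lie within $\sigma$ of a common number, then every coordinate of $\mathcal C(v)-v$ has absolute value at most $6g^3\sigma$.*

**Construction 4.4 (Tracker).** The parameters are a list of $d$ rows and a power of two $g\ge4$ with $g^{24}<m$. Define
$$g_s=g^{7^s},\qquad\gamma_s=g_s^{-24},$$
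and let $S\ge1$ be the first index with $\gamma_Sm\le1$. Data flows from stage $S$ down to stage 0.

At stage $s<S$, the rows are divided into consecutive groups of $g_s$. We keep only the groups that meet the first $d$ rows, and fill an incomplete group by extending the list with unused rows. For $s+1<S$, each group of stage $s$ lies inside one group of stage $s+1$.

1. The blocks of stage $S$ are single updates. Its input on a block $B$ is $(y_l(B))_l$. Its output is this vector, rounded randomly to multiples of $\gamma_S$.
2. The blocks of stage $s<S$ are the $\gamma_s$-blocks. Its input on $B$ is the sum of the outputs of stage $s+1$ within $B$. Its output is obtained by applying $\mathcal C$ to each group and then, if $s\ge1$, rounding randomly to multiples of $\gamma_s$.
3. To carry out step 2, each group draws a fresh $\lambda$ at the start of the block. It stores only $\lambda$ and its six linear forms, modulo the integer $1/\gamma_{s+1}$. At the end of the block it uses the residues of least absolute value.
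4. All outputs of stage 0 are archived in this compressed form.
5. For each of the $d$ rows, the running sum of the outputs of stage 1 is kept modulo 1. A snapshot of these sums is saved at every multiple of $g^{-18}m$.

To estimate $y_l((0,b])$ at a boundary $b$ of a $\gamma_0$-block, take the last snapshot at or before $b$ and add the archived outputs from there to $b$. Subtracting two such values gives an estimate $\hat y_l(J)$ modulo 1.

**Lemma 4.5.** *Apart from the description of its rows, the tracker uses $O((dg^{23}+g^{24})\log g+\log n)$ bits. For each of its $d$ rows and each interval $J$ made of completed $g^{-24}$-blocks,*
$$\big\|\chi(\hat y_l(J))-\chi(y_l(J))\big\|=O(g^{-16}).$$

The mean squared error is therefore $O(g^{-24})$, while a row costs only $O(g^{23}\log g)$ bits. The gap between these two exponents makes the sums below converge.

### 4.3 The algorithm

For $j\ge0$ let $h_j=2^{j+2}$, and let $\beta$ be the first index with $h_\beta^{-16}\le\varepsilon$. Then $\beta=O(\log\frac1\varepsilon)$ and $h_\beta=O(\varepsilon^{-1/16})$. Let $d_j$ be the least power of two that is at least $\max\{1,\varepsilon^{-2}h_j^{-23.5}\}$.

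We may assume $m>h_\beta^{24}$. Otherwise we repeat every update the same power-of-two number of times, which scales $T$ and $m$ equally.

> **Algorithm 1: Entropy estimation on an epoch**
>
> **Initialization.** Let $L_0$ be a list of $d_0$ rows. For $j<\beta$, identify the positions of $L_j$ with the field of order $d_j$ and apply a fresh random affine bijection. Let $L_{j+1}$ consist of the first $d_{j+1}$ rows in the resulting order. If $d_j=1$, let $L_{j+1}=L_j$.
>
> **During the stream.** Maintain a $(1,1)$ staircase. For each $0\le j\le\beta$, maintain an $(h_j^{-24},h_j^{-16})$ staircase and a tracker on $L_j$ with $g=h_j$. Every staircase has $\delta=1/(100(\beta+2))$. The trackers use independent coins.
>
> **Query $J$.**
> 1. For each $j$, split $J$ into a head, a body and a tail, any of which may be empty. The body is a union of $h_j^{-24}$-blocks, and the head and tail each lie inside one such block. Using the tracker and staircase of level $j$, define for $l\in L_j$
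> $$X_l^{(j)}=\chi\Big(\hat y_l(\text{body})+\frac{\widehat T(\text{head})+\widehat T(\text{tail})}{2\pi M}\Big).$$
> 2. Compute
> $$\hat\psi=\operatorname{avg}_{L_0}X^{(0)}+\sum_{j=1}^{\beta}\operatorname{avg}_{L_j}\big(X^{(j)}-X^{(j-1)}\big).$$
> 3. Substitute the $(1,1)$ staircase's estimate of $T(J)$ into (2) to get a rough phase. Let $\hat\phi$ be the argument of $\hat\psi$ closest to it.
> 4. Return $M\hat\phi-|J|\ln(M/|J|)$.

### 4.4 Optimal entropy estimation

**Theorem 4.6.** *Let $\varepsilon\ge1/\operatorname{poly}(n)$ be below a sufficiently small constant. Algorithm 1 uses $O(\varepsilon^{-1}\log n+\varepsilon^{-2})$ bits. For each fixed interval $J$, it returns $T(J)\pm O(\varepsilon m)$ with probability at least $0.9$.*

*Proof.* **Space.** By Lemma 4.5, the trackers use
$$\sum_{j\le\beta}O\big((\varepsilon^{-2}h_j^{-1/2}+h_j^{24})\log h_j+\log n\big)=O\big(\varepsilon^{-2}+\log\tfrac1\varepsilon\log n\big)$$
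bits, since $h_\beta^{24}=O(\varepsilon^{-3/2})$. By Lemma 3.5, the staircases use
$$\sum_{j\le\beta}O\big(h_j^{16}\log n+h_j^{24}+\log\tfrac1\varepsilon\log n\big)=O(\varepsilon^{-1}\log n+\varepsilon^{-3/2})$$
bits. The row seeds and affine maps take $O(\log\frac1\varepsilon\log n)$ bits. Stage outputs and query averages are computed one row at a time, so no uncompressed vector is written down.

**Accuracy.** Let $\mathcal E$ be the event that all staircases satisfy Lemma 3.5. It has probability at least $0.99$. Fix any staircase randomness in $\mathcal E$, and write
$$X_l=\chi(y_l(J)),\qquad D_l^{(j)}=X_l^{(j)}-X_l.$$

For a head or tail $J'$ at level $j$, inequality (1) gives
$$\mathbb E\min\{1,|y_l(J')-\theta(J')|\}^{3/2}\le\int_0^1\tfrac32z^{1/2}\,\frac{C_1h_j^{-24}}z\,dz=O(h_j^{-24}).$$
The staircase estimates $\theta(J')$ within $O(h_j^{-16})$, and Lemma 4.5 handles the body. Hence, for every choice of the lists,
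$$\|D_l^{(j)}\|=O(h_j^{-16}),\qquad\mathbb E|D_l^{(j)}|^2=O(h_j^{-24}).\tag{3}$$
The second bound follows from the first because $|D_l^{(j)}|\le2$.

Rearranging the estimator gives
$$\hat\psi=\operatorname{avg}_{L_0}X+\sum_{j<\beta}\Big(\operatorname{avg}_{L_j}D^{(j)}-\operatorname{avg}_{L_{j+1}}D^{(j)}\Big)+\operatorname{avg}_{L_\beta}D^{(\beta)}.$$
The first term averages $\Omega(\varepsilon^{-2})$ pairwise independent variables of modulus 1. By Lemma 4.1, its expected distance from $\psi(J)$ is $O(\varepsilon)$. By (3), the last term has expected modulus $O(\varepsilon)$.

For the $j$-th middle term, condition on $L_j$ and $D^{(j)}$. The affine map defining $L_{j+1}$ is independent of both. Any two entries of $L_{j+1}$ form a uniform ordered pair of distinct entries of $L_j$, so their values have nonpositive covariance. The term's conditional second moment is thus at most $\operatorname{avg}_{L_j}|D^{(j)}|^2/d_{j+1}$. By (3), its expected modulus is
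$$O\Big(\sqrt{h_j^{-24}/d_{j+1}}\Big)=O(\varepsilon h_j^{-1/4}).$$
Summing over $j$ gives $\mathbb E|\hat\psi-\psi(J)|=O(\varepsilon)$.

By Markov's inequality, $|\hat\psi-\psi(J)|=O(\varepsilon)$ with probability at least $0.95$. Since $|\psi(J)|\ge e^{-\pi/2}$, some argument of $\hat\psi$ is then within $O(\varepsilon)$ of $\phi(J)$. The rough phase has error at most $C_2m/M=1$, so step 3 selects this argument. Equation (2) finishes the proof. ∎

*Proof of Theorem 1.1.* If $\varepsilon<1/n$, store the window. Otherwise, the first claim follows from Theorem 4.6 and the reduction in Section 2, after dividing $\varepsilon$ by a constant.

For the second claim, keep one set of staircases and $O(\log\frac1\varepsilon)$ independent copies of everything else. Let $\gamma=h_\beta^{-24}=\Theta(\varepsilon^{3/2})$. Only $O(\varepsilon^{-3})$ intervals are unions of $\gamma$-blocks. Given $\mathcal E$, the median answer is within $O(\varepsilon m)$ on all of them with probability at least $0.99$.

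For an arbitrary $J$, add the median answer for its body at level $\beta$ to the staircase estimates for its head and tail. On $\mathcal E$, the latter are within $O(\varepsilon m)$ for all $J$ at once. By Lemma 2.1, the splitting adds error at most $2\gamma m\ln(e/\gamma)=O(\varepsilon m)$. A union bound over two epochs completes the proof. ∎

*Proof of Theorem 1.2.* Again assume $\varepsilon\ge1/n$. For each power of two $n'$ with $2\le n'\le2n$, run Algorithm 1 on the epochs for window length $n'$. Answer a query of length $w$ using the least $n'\ge w$. The window lies in a live epoch with $m=O(w)$, so Theorem 4.6 applies. ∎

## 5 Lower bounds

We reduce from a standard one-way communication problem.

**Problem 5.1 (Augmented Index).** Alice holds $z\in\{0,1\}^k$. Bob holds an index $q$ and the bits $z_{q+1},\ldots,z_k$. After one message from Alice, Bob must output $z_q$.

Any public-coin protocol with success probability at least $0.6$ sends $\Omega(k)$ bits [BJKK04]. We also use the following reduction to Gap-Hamming.

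**Lemma 5.2 ([JKS08]).** *For some $N=\Theta(k)$, there are public-coin maps $z\mapsto x\in\{0,1\}^N$ and $q\mapsto x'\in\{0,1\}^N$ with the following property. With probability at least $0.99$, the Hamming distance between $x$ and $x'$ is at most $N/2-\sqrt N$ if $z_q=1$, and at least $N/2+\sqrt N$ if $z_q=0$.*

**Lemma 5.3.** *Let $n$ be sufficiently large, $U\ge2n$ and $\varepsilon\le1/2$. Put $w_j=\lfloor n/4^j\rfloor$, and suppose $s\ge1$ satisfies $w_s\ge n^{0.9}$ and $\varepsilon^2w_s\ge1/5$. Then windows chosen at query time require $\Omega(s(\varepsilon^{-1}\log n+\varepsilon^{-2}))$ bits. For $s=1$, the bound also holds for fixed windows.*

*Proof of Theorem 1.3.* For fixed windows, take $s=1$ and note that $w_1\ge n/5$. For windows chosen at query time, take the largest $s$ with $w_s\ge n^{0.98}$. Then $s=\Theta(\log n)$ and $\varepsilon^2w_s\ge1$. ∎

## A Appendix

### A.1 Upper Bound Lemmas

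**Proof of Lemma 2.3.** Definition 2.2 gives $1-\mathbb E\cos(xZ)=O(|x|)$ for $|x|\le2$. For $R\ge1$, the standard truncation inequality yields
$$\Pr[|Z|>R]\le\frac R2\int_{-2/R}^{2/R}(1-\mathbb E\cos(xZ))\,dx=O(1/R).$$
For $R<1$ the tail bound is trivial. Next, for $R\ge1$,
$$R\,\mathbb E\sin(Z/R)=Re^{-\pi/(2R)}\sin\frac{\ln R}R=\ln R+O(1).$$
Also $|R\sin(Z/R)-Z\mathbf 1_{|Z|\le R}|\le\min\{R,Z^2/R\}$, which has expectation $O(1)$ by the tail bound. ∎

**Proof of Lemma 3.3.** By enlarging $C_1$, we may assume that $x$ exceeds a large constant. For the items occurring in $B$, put
$$p_u=f_u^B/|B|,\qquad\bar Z_u=Z_u\mathbf 1[p_u|Z_u|\le x].$$
Let $\bar Y$ be the sum formed from the weights $\bar Z_u$. Then $Y=\bar Y$ throughout $B$, except with probability $\sum_uC_0p_u/x=C_0/x$.

*The mean.* By Lemma 2.3,
$$\mathbb E\bar Y(J)=\sum_uf_u^J\ln(x/p_u)+O(|J|).$$
Writing $q_u=f_u^J/|J|$, we have
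$$\sum_uf_u^J\ln(1/p_u)-T(J)=|J|\sum_uq_u\ln(q_u/p_u).$$
This is nonnegative. It is at most $|J|\ln(|B|/|J|)\le|B|$, because $q_u/p_u\le|B|/|J|$. So for every $J\subseteq B$,
$$|\mathbb E\bar Y(J)-T(J)|\le(\ln x+O(1))|B|\le x|B|/2.$$

*The fluctuation.* Split the truncated weights into layers. For $j\ge0$ and a sign $\varsigma$, put
$$V_u=|Z_u|\,\mathbf 1\big[2^{-j-1}x<\varsigma p_uZ_u\le2^{-j}x\big].$$
The tail bound gives $\mathbb EV_u\le2C_0$. Hence $\mathbb E(p_uV_u)^2\le2C_0x2^{-j}p_u$.

For $a\in[0,1]$, let $F(a)$ be $1/|B|$ times the sum of $V_{u_t}$ over the first $a|B|$ positions of $B$, interpolated linearly. Then $F$ is nondecreasing and $\mathbb EF$ is $2C_0$-Lipschitz. Each $F(a)$ is a combination of the $V_u$ with coefficients in $[0,p_u]$. Pairwise independence therefore gives $\operatorname{Var}F(a)\le2C_0x2^{-j}$.

Let $k=\lceil2^{j/3}\rceil$. By monotonicity,
$$\sup_a|F(a)-\mathbb EF(a)|\le\max_{1\le b\le k}|F(b/k)-\mathbb EF(b/k)|+2C_0/k.$$
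The right side has $L_2$ norm at most $\sqrt{2C_0kx2^{-j}}+2C_0/k=O(\sqrt x\,2^{-j/3})$.

Now sum over both signs and all $j$, and write each interval as a difference of two prefixes. This shows that $\max_J|\bar Y(J)-\mathbb E\bar Y(J)|$ has $L_2$ norm $O(\sqrt x\,|B|)$. It therefore exceeds $x|B|/2$ with probability $O(1/x)$. ∎

**Proof of Lemma 4.1.** Put $x_u=f_u^J/M$, so that $\sum_ux_u\le1$. Define
$$V_u=\frac{e^{ix_uZ_u}}{\mathbb Ee^{ix_uZ_u}}-1,\qquad P(z)=\prod_u(1+zV_u).$$
Then $\chi(y(J))=\psi(J)P(1)$, and it suffices to show $\mathbb EP(1)=1+O(e^{-r/3})$. We have
$$\mathbb EV_u=0,\qquad|V_u|\le1+e^{\pi/2},\qquad1+\mathbb E|V_u|^2=e^{\pi x_u},\qquad|P(1)|\le e^{\pi/2}.$$
Let $P_r$ be the sum of the coefficients of $P$ of degree below $r$. By $2r$-wise independence, $\mathbb EP_r=1$ and $\mathbb E|P_r|^2\le\prod_u(1+\mathbb E|V_u|^2)\le e^\pi$.

Let $S_1=\sum_uV_u$, $S_2=\sum_u|V_u|^2$ and $Q=(|S_1|^2+S_2^2)^{1/2}$. Under full independence, $\mathbb Ee^{40Q}=O(1)$. Indeed,
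$$e^{40Q}\le\sum_{\pm,\pm}\prod_u\exp\big(40(\pm\operatorname{Re}V_u\pm\operatorname{Im}V_u+|V_u|^2)\big),$$
and each factor has mean $1+O(\mathbb E|V_u|^2)$.

The value of $\mathbb EQ^{2r}$ is the same under $2r$-wise independence. It is therefore $O((2r)!\,40^{-2r})=O((r/20)^{2r})$. Consequently $\Pr[Q>r/10]=O(4^{-r})$. By Cauchy–Schwarz, this event contributes $O(2^{-r})$ to $\mathbb E|P(1)-P_r|$.

If $Q\le r/10$, then on the circle $|z|=2$,
$$|P(z)|\le\exp(2|S_1|+2S_2)\le e^{0.3r}.$$
Cauchy's coefficient bound gives $|P(1)-P_r|\le2^{1-r}e^{0.3r}=O(e^{-r/3})$. ∎

**Proof of Lemma 4.3.** The first two claims follow directly from the definition. For the third, let $l_0$ be the exceptional coordinate, or any coordinate if there is none. The median $\mu$ is within $\sigma$ of the common number, so
$$\rho:=\sum_{l\ne l_0}|v_l-\mu|\le2g\sigma.$$
We have $|A-(v_{l_0}-\mu)|\le\rho$ and $|A'-l_0A|\le g\rho$.

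If $l^*=l_0$, every coordinate of $v-\hat v$ is at most $\rho$ in absolute value. Otherwise, the choice of $l^*$ gives $|A|\le|l^*-l_0||A|\le2g\rho$, and every coordinate of $v-\hat v$ is at most $(2g+1)\rho$. In both cases the coordinates are at most $6g^2\sigma$. The sampled correction multiplies this bound by at most $g$. ∎

**Proof of Lemma 4.5.**

*Space.* A counter at stage $s$ holds a multiple of $\gamma_{s+1}$ modulo $1/\gamma_{s+1}$, so it has $O(\log g_s)$ bits. Since $\log g_s$ grows geometrically and $g_{S-1}<m$, the live counters take
$$\sum_{s<S}\lceil d/g_s\rceil\,O(\log g_s)=O(d+\log n)$$
bits. The archive takes $O(g^{24}\lceil d/g\rceil\log g)$ bits. The snapshots take $O(g^{18}d\log g)$ bits.

*The ideal process.* First consider the same process with no modular reductions. Let $\Delta_l(B)$ be the output minus the input in row $l$ on a block $B$ of stage $s$. We prove by downward induction on $s$ that, for an absolute constant $K$,
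$$\|\Delta_l(B)\|\le Kg_s^4\gamma_s.\tag{4}$$
At stage $S$ there is only rounding, so $|\Delta_l(B)|\le\gamma_S$.

We first record a consequence of (4). For a fixed stage and row, the errors $\Delta_l(B)$ in time order are martingale differences, because compression and rounding are unbiased and use fresh coins. Suppose (4) holds at stages $s,\ldots,S$. Let $J$ be a union of blocks of stage $s$ with $|J|\le\xi m$, and let $\tilde y_l^{(s)}(J)$ be the sum of their outputs. For $s'\ge s$, the interval $J$ contains at most $\xi/\gamma_{s'}$ blocks of stage $s'$. Lemma 2.4 and the identity $\gamma_{s'}^{1/3}=g_{s'}^{-8}$ give
$$\big\|\tilde y_l^{(s)}(J)-y_l(J)\big\|\le\sum_{s'\ge s}(2\xi/\gamma_{s'})^{2/3}Kg_{s'}^4\gamma_{s'}\le4K\xi^{2/3}g_s^{-4}.\tag{5}$$

Now fix $s<S$, a block $B$ and a group, and let $v$ be the group's input. Applying (5) at stage $s+1$ with $\xi=1$ gives
$$\|v_l-y_l(B)\|\le4Kg_{s+1}^{-4}=4Kg_s^{-4}\gamma_s.\tag{6}$$
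Let $\sigma_0$ be the second largest of the numbers $|y_l(B)-\theta(B)|$ in the group. By (1) and the pairwise independence of the rows,
$$\Pr[\sigma_0>x\gamma_s]\le(C_1g_s/x)^2.$$
Integrating gives $\|\sigma_0\|\le C_3g_s\gamma_s$ for an absolute constant $C_3$.

All but at most one coordinate of $v$ lie within $\sigma_0+\sum_l|v_l-y_l(B)|$ of $\theta(B)$. By Lemma 4.3, and allowing $\gamma_s$ for rounding,
$$\|\Delta_l(B)\|\le6g_s^3\big(C_3g_s\gamma_s+4Kg_s^{-3}\gamma_s\big)+\gamma_s\le\big(6C_3+1+24Kg_s^{-4}\big)g_s^4\gamma_s.$$
Since $g_s\ge4$, the choice $K=12C_3+2$ proves (4).

By (5), a snapshot has error of norm $O(g^{-28})$. The archived outputs added to it cover at most $g^{-18}m$ positions, so their error has norm $O(g^{-12}g^{-4})$. Thus $\|\hat y_l(J)-y_l(J)\|=O(g^{-16})$ in the ideal process.

*Modular counters.* Say that a group of stage $s$ *overflows* if, at the end of some block, one of its ideal difference forms has absolute value at least $1/(2\gamma_{s+1})$. Each difference form is at most $2g_s^2\max_l|v_l-\theta(B)|$ in absolute value. By (1), (6) and Markov's inequality,
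$$\Pr[|v_l-\theta(B)|\ge x\gamma_s]=O(1/x).$$
A union bound over $g_s$ rows and $1/\gamma_s$ blocks bounds the overflow probability by $O(g_s^3\gamma_{s+1})=O(\gamma_s)$. So, except with probability $O(g^{-24})$, no group containing a given row $l$ overflows.

On this event, run the real and ideal processes with the same coins. We claim that on each group containing $l$, their outputs differ by an integer multiple of $\mathbf 1$. The processes agree at stage $S$. If the claim holds at stage $s+1$, then by nesting, the inputs at stage $s$ differ by an integer multiple of $\mathbf 1$. The five difference forms are therefore the same in both processes and are decoded exactly, while $v_1$ is recovered up to an integer. Compression and rounding both commute with integer shifts, which proves the claim.

Integer shifts do not affect $\chi$. The overflow event adds at most $O((g^{-24})^{2/3})=O(g^{-16})$ to the norm in the lemma. ∎

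**Finite precision.** For a large constant $c$, let the hash functions supply the first $c\log n$ bits of $\omega/\pi$ and $\upsilon$, and evaluate the formula in Definition 2.2 at the midpoint of the resulting cell. For the analysis, append independent random bits. This produces exact Landau variables with the same independence properties.

Unless one of the two uniform variables is within $n^{-c/10}$ of an endpoint, the formula has derivatives $O(n^{c/5})$, so the computed weight is within $n^{-c/2}$ of the exact one. Only $\operatorname{poly}(n)$ weights are used, so this holds for all of them with probability $1-1/\operatorname{poly}(n)$.

Staircases add weights in $O(\log n)$-bit counters, where this error is absorbed in $C_2$. Trackers first round the weights randomly to a grid of spacing at least $m^{-7}$. For large $c$, the exact and computed roundings can be coupled to agree everywhere with probability $1-1/\operatorname{poly}(n)$. The arithmetic at query time also needs only $O(\log n)$ bits of precision.

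### A.2 Lower Bounds

**Proof of Lemma 5.3.** For a window $W$, put
$$G(W)=\sum_uf_u^W\ln f_u^W=|W|\ln|W|-T(W).$$
Items that occur once contribute nothing to $G$.

In both reductions below, Alice streams segments $1,\ldots,s$ over disjoint alphabets, where segment $j$ has length at most $w_j$. She then sends the algorithm's state to Bob. Bob chooses a position in some segment $j$ and appends at most $w_j$ items. The suffix starting at his position has length at most $3w_j\le n$.

With probability at least $2/3$, Bob can learn $G$ of this suffix within $5\varepsilon w_j$. If the window is chosen at query time, he asks for the suffix directly. If the window is fixed and $s=1$, he appends fresh distinct items until the suffix has length $n\le5w_1$, which leaves $G$ unchanged. At most $2n$ symbols are needed in total.

*The term $s\varepsilon^{-1}\log n$.* The hypotheses give $\varepsilon w_j\ge\sqrt{w_s/5}\ge n^{0.45}/3$. Put $b_j=\lceil31\varepsilon w_j/\ln n\rceil$. For large $n$ we have $b_j\ge n^{1/3}$, and so $b_j\ln b_j>10\varepsilon w_j$.

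Segment $j$ consists of $\lfloor w_j/b_j\rfloor=\Omega(\varepsilon^{-1}\log n)$ runs of length $b_j$, each with its own alphabet. Alice encodes her bits in order, one per run. A zero is encoded by $b_j$ distinct items, and a one by $b_j$ copies of a single item.

Bob chooses the start of the run that encodes his bit. He knows all later bits, so he can subtract their contribution to $G$. What remains is either $0$ or $b_j\ln b_j$, and his estimate distinguishes the two. This solves Augmented Index on $\Omega(s\varepsilon^{-1}\log n)$ bits.

*The term $s\varepsilon^{-2}$.* We apply the Gap-Hamming reduction of [CCM07] at each scale. We may assume that $\varepsilon$ is below a small constant, since otherwise the first term dominates. Choose $k=\Omega(\varepsilon^{-2})$ so that Lemma 5.2 has $N\le\varepsilon^{-2}/100$. Then $N\le w_j$, so $c_j=\lfloor w_j/N\rfloor$ satisfies $c_j\ge w_j/(2N)$.

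Alice splits $sk$ bits into $s$ strings and maps the $j$-th string to $x^{(j)}\in\{0,1\}^N$. Segment $j$ contains $c_j$ copies of the item $(j,l,x_l^{(j)})$ for every $l\in[N]$.

Suppose Bob's index lies in string $j$. He maps it to $x'$, appends $c_j$ copies of each item $(j,l,x_l')$, and chooses the start of segment $j$. If $x^{(j)}$ and $x'$ agree in $a$ coordinates, then
$$G=\sum_{j'>j}Nc_{j'}\ln c_{j'}+2Nc_j\ln c_j+2ac_j\ln2.$$
Only $a$ is unknown to Bob. He learns it within
$$\frac{5\varepsilon w_j}{2c_j\ln2}\le8\varepsilon N<\sqrt N.$$
By Lemma 5.2, he recovers his bit with probability at least $2/3-0.01>0.6$. The state must therefore have $\Omega(sk)=\Omega(s\varepsilon^{-2})$ bits. The larger of the two bounds is at least half their sum, which proves the lemma. ∎
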